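# Optimal homodyne detection of itinerant microwave photons with N transmons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A travelling microwave photon can be detected without being absorbed if it displaces a probe field that is monitored by homodyne detection. Simulations of such detectors have reached a fidelity of 90% with two transmons and 96% with four. We determine how the least error depends on the number N of transmons when they are coupled longitudinally to one probe cavity. Optimized over the circuit, the pulse and the processing of the record, it is $e^{-cN+o(N)}$, where $c\approx1.91$ is given by complete elliptic integrals. For long pulses and a slow cavity, explicit designs reach 90.0%, 98.2% and 99.6% with one, two and three transmons, and they return the wave packet undistorted. By contrast, the error of a cascade of identical transmons with a travelling probe falls no faster than $N^{-1/4}$, up to a logarithm.

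## 1. Introduction

The theory of photodetection that Glauber set up in 1963 [1] describes a counter that absorbs what it counts. In a quantum network one would rather learn that a photon has passed and keep it. Superconducting circuits bring such quantum nondemolition (QND) detection within reach, since a single transmon mediates a strong interaction between a control photon and a probe field.

Sathyamoorthy, Stace and Johansson [2] reviewed detectors of this kind, in which the probe is always on and is read by homodyne detection. A single transmon gives a fidelity near 70% [3]. Cascading N transmons gives a signal-to-noise ratio (SNR) that was fitted to $\sqrt N$ [4]. With probe cavities, Fan et al. found 84% for one transmon and 90% for two [5].

Royer et al. later coupled N absorbers to one common cavity and found 82% for N = 1 and 96% for N = 4, beyond which simulation was impractical [6]. Grimsmo et al. showed numerically that the fidelity approaches one, with little disturbance of the photon, in a metamaterial of a few thousand cells [7]. A recent stroboscopic variant reaches an efficiency of 88.5% with a preamplifier [8]. Other detectors record the photon in a long-lived qubit state [9,10]. They work on a different principle, and our bounds do not apply to them.

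These works leave open how small the error can be with N transmons. We answer this for the model of [6]. Each added transmon asymptotically divides the least error by about 6.8, and no choice of parameters or signal processing improves on this rate. Our numbers are evaluations of closed formulas, and no simulation is involved.

We begin in section 2 with the travelling probe. In section 3 we solve the shared-cavity model and give designs for a few transmons. Section 4 derives the optimal rate, and section 5 collects the conclusions.

## 2. Detectors with a travelling probe

### 2.1 Fidelity and scattered photons

We subtract the coherent drive from the probe. Without a control photon, the probe output is then vacuum and the homodyne current $j(t)$ is unit white noise. With a photon, the outgoing fields are in a state $\Psi$. A decision rule is any set $A$ of records that count as a click, with projector $1_A$. Its error and fidelity are

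$$\epsilon=\tfrac12(P_{\rm dark}+P_{\rm miss}),\qquad F=1-\epsilon,$$

where $P_{\rm dark}$ is the vacuum probability of $A$ and $P_{\rm miss}=\|(1-1_A)\Psi\|^2$.

Let $\Pi$ project on states with at most one probe photon, and let $p=\|\Pi\Psi\|^2$. We claim that every decision rule obeys

$$p\le 8\epsilon\,[1+2\ln(1/\epsilon)].\tag{1}$$

Relative to the vacuum wave function, a normalized state in the range of $\Pi$ is $a+\int v(t)j(t)dt$, with $|a|^2+\|v\|^2=1$. For a standard Gaussian $Z$, Jensen's inequality and $\mathbb E\, e^{Z^2/4}=\sqrt2$ give $\mathbb E[1_AZ^2]\le4P_{\rm dark}\ln(\sqrt2/P_{\rm dark})$. Applying this to the real and imaginary parts of $v$, and then using Cauchy–Schwarz, we get

$$\|1_A\Pi\|^2\le P_{\rm dark}[1+4\ln(\sqrt2/P_{\rm dark})].$$

The right side increases for $P_{\rm dark}\le1/2$. Since $\sqrt p\le\sqrt{P_{\rm miss}}+\|1_A\Pi\|$, Eq. (1) follows for $\epsilon\le1/4$. It is trivial otherwise.

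### 2.2 A chain of identical transmons

Consider the cascade of [2,4] with identical transmons, decay rates $\Gamma_{01},\Gamma_{12}$ and probe amplitude $\Omega_p\neq0$. Let $\Delta_1,\Delta_2$ be the energies of levels 1 and 2 in the rotating frame.

At most one transmon is excited at a time, so the terms that transfer a 1–2 excitation between transmons vanish. Between emissions of probe photons, each transmon is therefore a linear filter. Its transmission amplitude at frequency $\omega$ is $r=1-\Gamma_{01}\chi$, where

$$\chi^{-1}=\tfrac12\Gamma_{01}+i(\Delta_1-\omega)+\Gamma_{12}\Omega_p^2/D,\qquad D=\tfrac12\Gamma_{12}+i(\Delta_2-\omega).$$

It emits a first probe photon with probability

$$q(\omega)=1-|r|^2=\Gamma_{01}\Gamma_{12}^2\Omega_p^2|\chi/D|^2 .$$

This is positive for all $\omega$ and falls as $\omega^{-4}$.

An emission leaves the transmon in $|1\rangle$. The control photon then continues at frequency $\omega'$ with amplitude $\sqrt{\Gamma_{01}}\chi(\omega')$. Adding the amplitudes for the N possible emitters, we find the probability of exactly one probe photon,

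$$p_1(\omega)=\Gamma_{01}q(\omega)\int\frac{d\omega'}{2\pi}|\chi(\omega')|^2\left|\frac{r(\omega')^N-r(\omega)^N}{r(\omega')-r(\omega)}\right|^2 .$$

For a wave packet, $p_1$ is averaged over the spectrum.

Fix a bounded interval that carries half of the spectrum. On it, $q$ is bounded below and $|r|^N\le1/4$ for large N. For $\omega'>C_0N^{1/4}$ with a suitable $C_0$, we have $|r(\omega')|^N\ge3/4$, so the last fraction has modulus at least 1/4. Since $|\chi|^2\sim\omega'^{-2}$, we obtain $p\ge CN^{-1/4}$. Here and below, $C$ denotes a positive constant independent of N. By Eq. (1),

$$\epsilon\ge C\,N^{-1/4}/\ln N .\tag{2}$$

Chebyshev's inequality gives a threshold rule with $\epsilon\le2/{\rm SNR}^2$. Hence ${\rm SNR}=O(N^{1/8}\sqrt{\ln N})$ for any filter, and a $\sqrt N$ law cannot persist for identical transmons. The physical reason is that one scattering event can throw the photon so far off resonance that the rest of the chain is transparent to it.

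## 3. Transmons sharing a probe cavity

### 3.1 The setup

We now let all transmons shift the frequency of one resonantly driven cavity $b$ with linewidth $\kappa$. For a small dispersive shift and a strong drive, the Hamiltonian takes the longitudinal form [6]

$$H=\sum_{j,l}h_{jl}\sigma_j^\dagger\sigma_l+g\,(b+b^\dagger)\sum_j\sigma_j^\dagger\sigma_j .\tag{3}$$

The control line couples to $\sum_j\ell_j\sigma_j$. The Hermitian matrix $h$ and the row vector $\ell$ are arbitrary. We measure the displaced quadrature of the cavity output, with unit efficiency and no other losses. All results below concern this model, and we use units with $2g=1$.

For $g=0$, the single-excitation amplitudes evolve with $M=-ih-\ell^\dagger\ell/2$, and the impulse response of the circuit is

$$S(\tau)=\delta(\tau)-\ell e^{M\tau}\ell^\dagger .$$

After discarding uncoupled modes, $M$ has eigenvalues $-\lambda_j$ with ${\rm Re}\,\lambda_j>0$. The response $\hat S(\omega)=\int_0^\infty Se^{i\omega\tau}d\tau$ has unit modulus, and its phase is monotonic with total variation at most $2\pi N$.

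A cascade with linewidths $\Gamma_j$ and detunings $\Delta_j$ realizes any values $\lambda_j=\Gamma_j/2+i\Delta_j$. By Foster's reactance theorem, the same $\hat S$ can also be obtained without circulators, from transmons at a common point of the line.

Since $M+M^\dagger=-\ell^\dagger\ell$,

$$\int_0^\infty e^{Ms}\ell^\dagger\ell\, e^{M^\dagger s}ds=\int_0^\infty e^{M^\dagger s}\ell^\dagger\ell\, e^{Ms}ds=\mathbb 1 .\tag{4}$$

Splitting $e^{M\tau}$ into two halves and applying Cauchy–Schwarz gives the bound $\int|S|d\tau\le2N+1$, familiar from linear systems theory.

In the interaction picture, $X(t)=b+b^\dagger$ is a quadrature of the output mode

$$f_t(t')=\sqrt\kappa\,e^{-\kappa(t'-t)/2}\,\Theta(t'-t),\qquad \langle f_t,f_{t'}\rangle=e^{-\kappa|t-t'|/2}.$$

The operators $X(t)$ commute at all times, and they multiply the identity on the singly excited states. The Schrödinger equation can therefore be integrated exactly. For an incoming wave packet $\xi$, the probe state that accompanies a photon leaving at time $t$ is

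$$\Psi(t)=\int_0^\infty d\tau\,S(\tau)\,\xi(t-\tau)\,|d_{t,\tau}\rangle,\qquad d_{t,\tau}=\int_{t-\tau}^tf_{t'}\,dt'.\tag{5}$$

Here $|d\rangle$ is the coherent state in which the current has mean $d$, so that $\langle d|d'\rangle=e^{-\|d-d'\|^2/8}$. The cavity records the dwell time $\tau$, like the pointer of a quantum clock [11]. We will use the resulting bounds

$$\big\||d\rangle-|d'\rangle\big\|\le\tfrac12\|d-d'\|,\qquad\|f_t-f_{t'}\|\le\sqrt{\kappa|t-t'|}.\tag{6}$$

### 3.2 A slow cavity

Let $T=\int|t||\xi|^2dt$, and let $\Psi_0$ be the state (5) with $d_{t,\tau}$ replaced by $\tau f_0$. Equation (6) and Minkowski's inequality give

$$\|\Psi-\Psi_0\|\le\tfrac12\sqrt\kappa\int|S(\tau)|\,\tau\sqrt{T+\tau}\,d\tau .\tag{7}$$

For small $\kappa$, only the mode $f_0$ responds.

Moreover, $\Psi_0$ lies within $\|\dot\xi\|\int|S|\tau\,d\tau$ of the product state $\xi\otimes\int S(\tau)|\tau f_0\rangle d\tau$. A pulse that is long compared with the dwell time, but short compared with $1/\kappa$, thus leaves with its shape intact. As emphasized in [7], this happens because the probe does not locate the photon.

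We declare a click when $y=\int f_0j\,dt$ exceeds a threshold $\theta$. The vacuum wave function of $y$ is $\psi(y)=(2\pi)^{-1/4}e^{-y^2/4}$, so $P_{\rm dark}=Q(\theta)\equiv\int_\theta^\infty\psi^2dy$. In $\Psi_0$, a photon of frequency $\omega$ changes $\psi$ into

$$\phi_\omega(y)=\int_0^\infty S(\tau)e^{i\omega\tau}\psi(y-\tau)\,d\tau .\tag{8}$$

The miss probability is the spectral average of

$$P_\omega(\theta)=\int_{-\infty}^\theta|\phi_\omega|^2dy .$$

Equation (8) has a second reading. If $y$ is regarded as time, then $\phi_0$ is the output of the *unprobed* circuit driven by a Gaussian photon $\psi$. Conservation of probability gives

$$P_0(\theta)=1-Q(\theta)-\eta,\tag{9}$$

where $\eta$ is the excitation stored in that circuit at time $\theta$. In the limit of a slow cavity and a long resonant pulse, we therefore have

$$F=\frac{1+\eta}{2}.\tag{10}$$

A frequency $\omega\neq0$ only shifts all detunings.

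The stored amplitudes are $-\int_0^\infty e^{Ms}\ell^\dagger\psi(\theta-s)ds$. By Eq. (4), the components of $e^{Ms}\ell^\dagger$ form an orthonormal basis of the space $\mathcal K\subset L^2(0,\infty)$ spanned by the $e^{-\lambda_js}$, with polynomial factors for repeated $\lambda_j$. Thus $\eta$ is the squared norm of the projection of $\psi(\theta-s)$ on $\mathcal K$, and

$$P_0(\theta)={\rm dist}\big(\psi(\theta-\cdot),\mathcal K\big)^2 .\tag{11}$$

Designing the detector amounts to approximating a shifted Gaussian by N exponentials.

### 3.3 One, two and three transmons

For distinct $\lambda_j$, the Gram matrix is a Cauchy matrix. Its explicit inverse gives

$$\eta=\sqrt{\frac\pi2}\,e^{-\theta^2/2}\sum_{j,l}\frac{A_j\bar A_l}{\lambda_j+\bar\lambda_l},\qquad A_j=\mathcal W(\lambda_j-\tfrac\theta2)\,\frac{\prod_l(\lambda_j+\bar\lambda_l)}{\prod_{l\ne j}(\lambda_j-\lambda_l)},$$

where $\mathcal W(z)=e^{z^2}{\rm erfc}\,z$. The power series of the error function yields

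$$\mathcal W(-0.4)=1.67623,\qquad \mathcal W(-0.7+0.5i)=1.47709-1.81705i,$$

$$\mathcal W(-1)=5.00898,\qquad \mathcal W(-1+0.8i)=-0.42622-3.04837i .$$

These values give the following cascaded designs. The parameters are round numbers and are not fully optimized.

| N | $\lambda_j$ | $\Gamma_j/g$ | $\Delta_j/g$ | $\theta$ | $\eta$ | $F$ exceeds |
|---|---|---|---|---|---|---|
| 1 | 0.35 | 1.4 | 0 | 1.5 | 0.8003 | 90.0% |
| 2 | 0.4 ± 0.5i | 1.6 | ±1 | 2.2 | 0.9656 | 98.2% |
| 3 | 0.5, 0.5 ± 0.8i | 2 | 0, ±1.6 | 3 | 0.9927 | 99.6% |

The first row corresponds to the known 80% limit for exciting one atom with a Gaussian photon [12].

The table gives limiting values, which Eq. (7) shows can be approached arbitrarily closely. The figures of [5,6] instead refer to a finite $\kappa$ and to exponential pulses with one tenth of the absorber linewidth. Those of [6] also allow an unknown arrival time.

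For such a pulse, the first row has $\eta$ multiplied by $\mathbb E\,e^{-0.035|s-s'|}$. Here $s,s'$ are independent, with density proportional to $e^{-0.35s}\psi(1.5-s)$ on $s>0$. This truncated Gaussian has variance below 2, so $\mathbb E|s-s'|\le2$. Jensen's inequality then gives $F>87\%$ for small $\kappa$, compared with 84% in [5].

## 4. Beyond a few transmons

Let $\epsilon_N$ be the infimum of the error in model (3) over all $h,\ell,g,\kappa$, all wave packets and all decision rules. Let $K,E$ be the complete elliptic integrals of modulus $k$, and $K',E'$ those of modulus $k'=\sqrt{1-k^2}$. Choose $k$ with $K>2E$ and

$$(K-2E)^2=\pi EE'-\pi^2/4 .\tag{12}$$

A root exists, because the right side is positive and bounded while the left side grows from 0 to infinity. Our main result is

$$\lim_{N\to\infty}\frac{-\ln\epsilon_N}{N}=c=\frac{2(K-2E)^2}{E(K-E)} .\tag{13}$$

In particular, $c$ does not depend on the choice of root. The expansions near $k=1$ give $k'^2\approx0.01142$, $K\approx3.6299$, $E\approx1.0179$ and $E'\approx1.5663$, so that $c\approx1.91$.

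Let $m_N(\theta)$ be the infimum of $P_0(\theta)$ over circuits with at most N transmons. It is nondecreasing in $\theta$. With $\vartheta=\sqrt{2c}$, we first prove

$$m_N(\vartheta\sqrt N)=e^{-cN+o(N)} .\tag{14}$$

Since $Q(\vartheta\sqrt N)$ has the same exponent, Eqs. (7) and (14) show that the rate $c$ is attained. Section 4.3 extends this to pulses of fixed bandwidth, and section 4.4 proves that the rate cannot be exceeded.

### 4.1 An equilibrium problem

We use the following case of the theorem of Gonchar and Rakhmanov [13, §1]. For a measure $\mu$ in the right half-plane, write $G^\mu(z)=\int\ln|(z+\bar t)/(z-t)|\,d\mu(t)$.

*Let $\mathcal C$ be a compact piecewise smooth arc in ${\rm Re}\,z>0$. Let $\Phi_n$ be holomorphic near $\mathcal C$, with $n^{-1}\ln|\Phi_n|$ converging uniformly there to a harmonic function $u$. Suppose that a unit measure $\mu$ is supported on an analytic subarc $\gamma$. Suppose also that $2G^\mu-u$ equals a constant $w$ on $\gamma$, is at least $w$ on $\mathcal C$, and has equal normal derivatives on the two sides of $\gamma$. Then the best uniform approximation of $\int_{\mathcal C}\Phi_n(t)(t-z)^{-1}dt$ on ${\rm Re}\,z\le0$, by rational functions of degree at most $n$, has error $e^{-wn+o(n)}$.*

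We construct $\gamma$ and $\mu$ for $u={\rm Re}(z^2+\vartheta z)$. Put

$$a=k'+ik,\qquad P(z)=(z^2-a^2)(z^2-\bar a^2),\qquad W(y)=\sqrt{(y^2+1)^2-4k^2y^2}.$$

Cut the plane along $[\bar a,a]$ and its mirror image in the imaginary axis. Take $\sqrt P\sim z^2$ at infinity, so that $\sqrt{P(iy)}=-W(y)$. The substitution $y=\tan t$, with one integration by parts in the second integral, gives

$$\int_0^\infty\frac{dy}{W}=K,\qquad\int_0^\infty\Big(\frac{y^2}{W}-1\Big)dy=K-2E .\tag{15}$$

For ${\rm Re}\,z>0$, define

$$R(z)=\frac4\pi\sqrt{P(z)}\int_0^\infty\frac{y^2\,dy}{(y^2+z^2)W(y)} .$$

The integral is positive for real $z$ and nonreal otherwise. Hence $R$ vanishes only at $a$ and $\bar a$, and it changes sign across the cut.

The Plemelj formula gives ${\rm Im}\,R(iy)=2y$, so $R-2z$ extends by reflection to an even function. Equation (15) gives

$$R=2z+\alpha+O(z^{-2}),\quad R(0)=-\beta,\qquad\alpha=\tfrac4\pi(K-2E),\quad\beta=\tfrac4\pi K.$$

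The expansion is uniform up to the imaginary axis, because the integration path can be rotated slightly.

It follows that $(R-zR')\sqrt P$ is even, entire and of quadratic growth. Its values at $0$ and $\infty$ identify it as $\alpha z^2+\beta$, so

$$2R=(zR)'+\frac{\alpha z^2+\beta}{\sqrt P}.\tag{16}$$

We integrate around the cut, move the contour to the imaginary axis and use Eq. (15). This gives

$$\oint R\,dz=i[\beta K-\alpha(K-2E)]=4\pi i\,m,\qquad m=\frac4{\pi^2}E(K-E).$$

The period is imaginary. Thus $U(z)={\rm Re}\int_a^zR\,dz$ is single valued off the cut, vanishes at $a$ and $\bar a$, and changes sign across the cut.

On the imaginary axis, $U(iy)=U_0-y^2$. To find $U_0$, we integrate Eq. (16) along $z=e^{it}$ from $a$ to $i$, where $\sqrt P=2iz\sqrt{\sin^2t-k^2}$. With Legendre's relation we obtain

$$U_0=\tfrac14[\alpha(K'-2E')+\beta K']=\frac4\pi EE'-1>0 .$$

Next consider the zero set of $U$, which does not depend on the cut. It has three properties.

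- Three analytic arcs meet at each of $a$ and $\bar a$, and there are no other branch points.
- It contains no loop, because $|U|$ is subharmonic.
- It has exactly four ends: the points $\pm i\sqrt{U_0}$, and the directions $\arg z=\pm\pi/4$ at infinity.

Six arcs leave $a$ and $\bar a$. Hence exactly one arc $\gamma$ joins these points, and the other four arcs go to the four ends. By conjugation symmetry and planarity, one end of $\gamma$ is joined to the two upper ends and the other to the two lower ends.

We now move the cut to $\gamma$. The zero set divides the half-plane into four regions, in which the sign of $U$ is fixed by the boundary values. It is positive in the two regions that border $\gamma$, and negative in the upper and lower regions.

On both sides of $\gamma$, the normal derivative of $U$ is therefore $|R|$. The measure $d\mu=|R|\,|dz|/2\pi$ on $\gamma$ has mass $m$, and

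$$U={\rm Re}(z^2+\alpha z)+U_0-2G^\mu .$$

Indeed, the difference of the two sides is bounded, harmonic and zero on the imaginary axis.

Finally, we rescale $z=\sqrt m\,\zeta$ and divide $U$ by $m$. We obtain $\mathcal C$ by prolonging $\gamma$ through the two negative regions to $\zeta=1\pm iL$, with $L$ large. The conditions of the theorem then hold with $u={\rm Re}(\zeta^2+\alpha\zeta/\sqrt m)$ and $w=U_0/m$. Equation (12) says that $U_0=\alpha^2/4$, and therefore

$$\alpha/\sqrt m=\vartheta,\qquad w=c/2 .$$

### 4.2 Approximating the Gaussian

Let $\theta=\vartheta\sqrt N$. Up to a constant factor, the Laplace transform of $\psi(\theta-s)$ is

$$\Lambda(p)=\int_{1-i\infty}^{1+i\infty}\frac{e^{z^2+\theta z}}{z+p}\,dz,\qquad{\rm Re}\,p\ge0 .$$

We put $z=\sqrt N\zeta$ and deform the path to $\mathcal C$ together with two vertical rays. For large $L$, the rays contribute $O(e^{-cN})$, uniformly in $p$. This is negligible against $e^{-cN/2}$.

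The Laplace transforms of elements of the spaces $\mathcal K$ are exactly the strictly proper rational functions of degree at most N with poles in ${\rm Re}\,p<0$.

For the upper bound in Eq. (14), note that $(p+1)\Lambda(p)$ is a constant plus the same integral with an extra factor $1-z$. This factor does not change $u$. The theorem gives an approximant of degree $N-1$ with uniform error $e^{-cN/2+o(N)}$. Dividing by $p+1$ and using Plancherel's theorem in Eq. (11), we find $m_N\le e^{-cN+o(N)}$.

For the lower bound, an $L^2$ error $e_0$ gives an error at most $e_0/\sqrt2$ in the Laplace transform on ${\rm Re}\,p\ge1$. The function $\Lambda(p+1)$ is the same integral with weight $e^{z^2+(\theta-2)z+1-\theta}$, which again has the same $u$. The theorem forces $e_0\ge e^{-cN/2+o(N)}$. This proves Eq. (14).

The link between approximating an unshifted Gaussian and the "1/9" problem of [13] appears in [14]. It provides a check on our formulas. At $K=2E$ the shift vanishes, and $e^{U_0/m}\approx9.29$ is the reciprocal of Halphen's constant.

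### 4.3 Finite bandwidth and unknown arrival time

The rate $c$ does not require a vanishing bandwidth. Equation (8) gives $|\phi_0(y+2i\omega)|=e^{\omega^2}|\phi_\omega(y)|$. The function

$$z\mapsto\ln\int_{-\infty}^0|\phi_0(y+z)|^2dy$$

is subharmonic. It is at most $({\rm Im}\,z)^2/2$ everywhere, and at most $\ln P_0(\theta)$ for real $z\le\theta$.

We apply the two-constants theorem in a half-disc of radius $\rho=N^{1/3}$ centred at $\theta-\rho$. For $2|\omega|<\rho$, this gives

$$P_\omega(\theta-\rho)\le P_0(\theta)^{1-\nu}e^{\nu\rho^2/2},\qquad\nu=\frac4\pi\arctan\frac{2|\omega|}\rho .$$

With the threshold lowered by $\rho$, both error probabilities are at most $e^{-cN+o(N)}$, uniformly over any fixed band. At fixed $g$, a single circuit therefore detects every pulse in that band with this error, provided $T$ is finite and $\kappa$ is small enough in Eq. (7).

Nothing in the circuit depends on the arrival time. If that time is unknown, one applies the threshold to the running value $\int f_t(t')j(t')dt'$, which can only lower the miss probability. In vacuum this is an Ornstein–Uhlenbeck process. Its probability of exceeding a large $\theta$ during a time $t_m$ is asymptotic to $\kappa t_m\theta^2Q(\theta)/2$ [15]. The dark counts per cavity lifetime thus keep the exponent $c$.

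### 4.4 Other cavities and other filters

It remains to exclude a better rate at finite $\kappa$, or with a more elaborate use of the record.

**A small error requires a slow cavity.** We show that for every circuit and every pulse,

$$p\ge C\min(\kappa,1)/N^3 ,\tag{17}$$

with an absolute constant $C$. In Eq. (5) we shift the probe's time origin to $t$ and use Plancherel's theorem. It then suffices to treat the states $\int S(\tau)e^{i\omega\tau}|d_{0,\tau}\rangle d\tau$.

Let $V(\tau)=\|d_{0,\tau}\|^2\le\min(\tau^2,4\tau/\kappa)$. The function $e^{-V(|\tau-\tau'|)/8}=\langle d_{0,\tau}|d_{0,\tau'}\rangle$ is positive definite. Hence $e^{-V(|\tau|)/8}$ is the characteristic function of a probability measure $\sigma$. Put

$$v(\nu)=\int S(\tau)e^{i(\omega+\nu)\tau-V(\tau)/8}d\tau=\int\hat S(\omega+\nu+x)\,d\sigma(x).$$

The one-photon part of $|d\rangle$ is $e^{-\|d\|^2/8}d/2$. Taking its Fourier transform, we find

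$$p=|v(0)|^2+\int\frac{d\nu}{2\pi}\,\frac{\kappa\,|v(\nu)-v(0)|^2}{\nu^2(\kappa^2+4\nu^2)} .$$

With $l=\min(4,20/\kappa)$, the truncation inequality for characteristic functions gives $\sigma(|x|>l)\le V(2/l)/4\le1/10$.

The phase of $\hat S$ varies by at most $2\pi N$ in total. It therefore varies by more than 1/2 on $[\omega+\nu-l,\omega+\nu+l]$ only for a set of $\nu$ of measure at most $8\pi Nl$. For all other $\nu$,

$$|v(\nu)|\ge0.9\cos\tfrac14-0.1>\tfrac34 .$$

These values fill at least half of $[\nu_0,2\nu_0]$, where $\nu_0=16\pi Nl$. Either $|v(0)|\ge1/2$, so that $p\ge1/4$, or

$$p\ge\frac{\kappa}{256\pi\nu_0(\kappa^2+16\nu_0^2)} .$$

Treating $\kappa\le5$ and $\kappa>5$ separately gives Eq. (17).

**No decision rule beats the rate.** Suppose that $\epsilon\le e^{-(c+3\delta)N}$ for some $\delta>0$ and arbitrarily large N. Equations (1) and (17) then give $\kappa\le e^{-(c+2\delta)N}$.

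Set $\theta^2=2(c+\delta)N$. For each exit time $t$, let $\mathcal P$ project on records for which $y=\int f_tj\,dt'$ satisfies $|y|\le\theta$. Let $\Psi_1$ be the state (5) with $d_{t,\tau}$ replaced by $\tau f_t$.

For $\tau\le N$, Eq. (6) bounds the difference between the two coherent states by $N^{3/2}\sqrt\kappa/3$. For $\tau>N$, both states have mean $y$ above $3N/4$, while $\theta\le N/4$. Their projections then have norm at most $e^{-N^2/16}$. Since $\int|S|\le2N+1$,

$$\|\mathcal P(\Psi-\Psi_1)\|=o(e^{-(c+\delta)N/2}).\tag{18}$$

In $\Psi_1(t)$ only the mode $f_t$ is excited. Its wave function is

$$\varphi_t(y)=\int S(\tau)\xi(t-\tau)\psi(y-\tau)\,d\tau .$$

Let $a_t(y)\in[0,1]$ be the vacuum probability of a click conditional on $y$. Then

$$\|(1-1_A)\mathcal P\Psi_1\|^2=\int dt\int_{-\theta}^\theta(1-a_t)|\varphi_t|^2dy,\qquad\int_{-\theta}^\theta a_t\,dy\le\frac{P_{\rm dark}}{\psi(\theta)^2}\le6e^{-2\delta N}.$$

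The function $\varphi_t$ cannot concentrate on so small a set. It is entire, with $|\varphi_t(z)|\le B_te^{({\rm Im}\,z)^2/4}$, where $B_t=\int|S(\tau)\xi(t-\tau)|d\tau$ and $\|B\|_2\le2N+1$. Cauchy's estimate on $|z|=2\theta$ shows that its Taylor polynomial $\pi_t$ of degree $N^2$ approximates it on $[-\theta,\theta]$ to within $B_te^{\theta^2}2^{-N^2}$.

Expansion in Legendre polynomials gives, on this interval,

$$\sup|\pi_t|^2\le\frac{(N^2+1)^2}{2\theta}\int|\pi_t|^2dy .$$

For large N, therefore, $\int a_t|\pi_t|^2\le\frac12\int|\pi_t|^2$. Since $\mathcal P$ commutes with $1_A$, combining these estimates with Eq. (18) gives

$$\sqrt{P_{\rm miss}}\ge2^{-1/2}\|\mathcal P\Psi_1\|-o(e^{-(c+\delta)N/2}).$$

Finally, $\|\mathcal P\Psi_1\|^2$ is the spectral average of $P_\omega(\theta)-P_\omega(-\theta)$. A frequency shift gives another circuit with N transmons, so $P_\omega(\theta)\ge m_N(\vartheta\sqrt N)$. Equation (9) gives $P_\omega(-\theta)\le Q(\theta)\le e^{-(c+\delta)N}$.

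By Eq. (14), $P_{\rm miss}\ge e^{-cN+o(N)}$, which contradicts our assumption. This completes the proof of Eq. (13).

## 5. Summary

Transmons that share a slow probe cavity detect a photon with fidelity $(1+\eta)/2$, where $\eta$ measures how well the same circuit stores a Gaussian pulse. Two transmons can then exceed 98%, and three can exceed 99.6%. In this model, an error $\epsilon$ requires $(1+o(1))\ln(1/\epsilon)/c$ transmons with $c\approx1.91$, and that number suffices. A cascade of identical transmons with a travelling probe needs at least of order $\epsilon^{-4}$, up to logarithms.

The price is time. By Eqs. (1) and (17), the cavity linewidth must shrink at least in proportion to the error, up to logarithmic factors, so the readout becomes slow. We have also left out transmon decoherence, amplifier noise and corrections to the longitudinal coupling. These will decide how many transmons are useful in an experiment.

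## References

[1] R. J. Glauber, Phys. Rev. 130, 2529 (1963).

[2] S. R. Sathyamoorthy, T. M. Stace and G. Johansson, C. R. Physique 17, 756 (2016); arXiv:1504.04979.

[3] B. Fan et al., Phys. Rev. Lett. 110, 053601 (2013).

[4] S. R. Sathyamoorthy et al., Phys. Rev. Lett. 112, 093601 (2014).

[5] B. Fan, G. Johansson, J. Combes, G. J. Milburn and T. M. Stace, Phys. Rev. B 90, 035132 (2014).

[6] B. Royer, A. L. Grimsmo, A. Choquette-Poitevin and A. Blais, Phys. Rev. Lett. 120, 203602 (2018).

[7] A. L. Grimsmo et al., Phys. Rev. Applied 15, 034074 (2021); arXiv:2005.06483.

[8] H. Zeller et al., Stroboscopic detection of itinerant microwave photons, arXiv:2603.16522 (2026).

[9] S. Kono et al., Nat. Phys. 14, 546 (2018); J.-C. Besse et al., Phys. Rev. X 8, 021003 (2018).

[10] K. Koshino et al., Phys. Rev. A 93, 023824 (2016); R. Lescanne et al., Phys. Rev. X 10, 021038 (2020).

[11] A. Peres, Am. J. Phys. 48, 552 (1980).

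[12] M. Stobińska, G. Alber and G. Leuchs, EPL 86, 14007 (2009); Y. Wang, J. Minář, L. Sheridan and V. Scarani, Phys. Rev. A 83, 063842 (2011).

[13] A. A. Gonchar and E. A. Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, Math. USSR-Sb. 62, 305 (1989).

[14] S. Jiang, A fast Gauss transform in one dimension using sum-of-exponentials approximations, arXiv:1909.09825 (2019).

[15] J. Pickands III, Trans. Amer. Math. Soc. 145, 51 (1969).
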